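# Log-concavity of vector parking functions and of the Carlitz q-Catalan numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the sum enumerator of $\mathbf x$-parking functions is log-concave for every vector $\mathbf x$. This follows from a sharp inequality for alcoved polytopes, which also strengthens Stanley's inequality for linear extensions. We then prove Stanton's unimodality conjecture for all sufficiently large staircases. More precisely, for large $n$ the number of Dyck paths of semilength $n$ and area $k$ is log-concave for $1\le k\le\binom n2-26$, and 26 is best possible.

## 1. Introduction

Let $\mathbf x\in\mathbb N^n$ with $x_1\ge1$, and put $u_i=x_1+\dots+x_i$. An *$\mathbf x$-parking function* is a sequence $\alpha\in\mathbb N^n$ whose increasing rearrangement satisfies $\alpha_{(i)}<u_i$ for all $i$. Gaydarov and Hopkins [GH] expressed the reversed sum enumerator of these sequences in terms of tree inversions. They also asked about the enumerator of the weakly increasing ones, which counts partitions inside a given shape. We study the coefficients of both polynomials.

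### 1.1. Vector parking functions

For the parking functions of a graph, the sum enumerator is the $h$-polynomial of a cographic matroid. It is therefore log-concave by a theorem of Huh [H], sharpened by Berget, Spink and Tseng [BST]. Pappe [P] observed that this settles Bóna's conjecture on classical parking functions.

By [GH], however, the only graphical vectors are $(a,0,\dots,0)$, $(a,0,\dots,0,a)$ and $(a,b,\dots,b)$. This excludes, for example, general rational parking functions. Our first theorem covers every vector.

**Theorem 1.** *Let $n\ge2$, and let $h_k$ be the number of $\mathbf x$-parking functions with sum $k$. Then $\{k:h_k>0\}$ is an interval, and for all $k$,*
$$h_k^2-h_{k-1}h_{k+1}\ \ge\ \frac{(h_k-h_{k-1})(h_{k+1}-h_k)}{n-1}.\tag{1}$$
*In particular, if $h_k>0$, then $h_k^2>h_{k-1}h_{k+1}$ unless $h_{k-1}=h_k=h_{k+1}$.*

So the tree inversion enumerators in the main theorem of [GH] are all log-concave. The constant in (1) is sharp, since equality holds for $h_k=\binom{k+n-1}{n-1}$, which is the count for $k<x_1$.

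Theorem 1 is a case of a geometric statement. Set $y_0=0$. The hyperplanes $y_i-y_j\in\mathbb Z$, for $0\le i<j\le n$, cut $\mathbb R^n$ into *alcoves*
$$\operatorname{conv}\{a,\ a+e_{\pi(1)},\ \dots,\ a+e_{\pi(1)}+\dots+e_{\pi(n)}\},\qquad a\in\mathbb Z^n,\ \pi\in\mathfrak S_n .$$
Call $a_1+\dots+a_n$ the *level* of this alcove. An *alcoved polytope* [LP] is a convex finite union of alcoves.

**Theorem 2.** *The conclusions of Theorem 1 hold when $h_k$ is the number of alcoves of level $k$ in any alcoved polytope in $\mathbb R^n$, $n\ge 2$.*

**Corollary 3.** *Fix an element of a poset with $n+1\ge3$ elements. Let $h_k$ be the number of linear extensions that put this element in position $k$. Then (1) holds.*

Stanley [S] proved $h_k^2\ge h_{k-1}h_{k+1}$ in this setting. Shenfeld and van Handel [SvH] used their classification of the extremals of the Alexandrov–Fenchel inequality to show, among other things, that nonzero equality forces $h_{k-1}=h_k=h_{k+1}$. Corollary 3 makes these two statements quantitative, without using that classification.

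### 1.2. Weakly increasing parking functions

Here unimodality can fail. Stanton [St] showed in 1990 that the size enumerator of partitions inside $(8,8,4,4)$ is not unimodal. He conjectured unimodality for self-conjugate shapes.

The central case is the staircase $(n-1,\dots,1)$; see [F]. It corresponds to weakly increasing classical parking functions, or to Dyck paths. Let $a_n(k)$ be the number of Dyck paths of semilength $n$ and area $k$, where $0\le k\le\binom n2$. Then
$$Z_n(q)=\sum_k a_n(k)q^k$$
is the Carlitz $q$-Catalan number.

The known results are the Airy limit law for the area [T] and a local limit theorem [DKW]. Neither is precise enough to compare consecutive coefficients. Takács took unimodality as a hypothesis, and the recent paper [BV] works around it.

**Theorem 4.** *There is $n_0$ such that for all $n\ge n_0$ the polynomial $Z_n(q)$ is unimodal, and*
$$a_n(k)^2\ge a_n(k-1)\,a_n(k+1)\qquad\text{for }1\le k\le\tbinom n2-26 .$$
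*This inequality fails at $k=\binom n2-25$.*

The proof gives no explicit $n_0$. It leaves open finitely many staircases, and it does not treat other self-conjugate shapes.

### 1.3. Sources of the methods

Inequality (1) has the form found for matroids in [BST], where products of consecutive hypersimplex classes are used. Gao and Yuan [GY] recently used consecutive mixed volumes for flat arrangement polynomials. We use consecutive slices of an alcoved polytope, together with the polar forms of spline theory [R].

Theorem 4 uses exponential tilting, as [MPP] does for partitions in a rectangle. The main new step is a Fourier bound for Dyck paths that is uniform in the tilt (Section 5).

## 2. Alcoved polytopes

Let $P\subset\mathbb R^n$ be alcoved, and put $d=n-1$. Call $y_1+\dots+y_n$ the *height* of $y$. The heights in $P$ form an interval $[m,M]$ with integer endpoints. An alcove of level $k$ has exactly one vertex at each of the heights $k,\dots,k+n$.

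For $s\in[m,M]$, let $P_s\subset\mathbb R^d$ be the slice of $P$ at height $s$, projected to the first $d$ coordinates. Define $\kappa_e$ by
$$\sum_e\kappa_eq^e=(1-q)^n\sum_kh_kq^k .$$

The slice of $[0,1]^n$ at height $s$ has volume $\frac1{d!}\sum_i(-1)^i\binom ni(s-i)_+^d$. By symmetry, the $n!$ alcoves of the cube share this volume equally. Summing over the alcoves of $P$ gives
$$n!\,d!\operatorname{vol}(P_s)=\sum_e\kappa_e(s-e)_+^d .\tag{2}$$

Write $F(s_1,\dots,s_d)=V(P_{s_1},\dots,P_{s_d})$, where $V$ is mixed volume. This function is symmetric.

**Lemma 5.** *The function $F$ is affine in $s_1$ between consecutive integers. If $d\ge2$ and $s_2=j$ is an integer with $m<j<M$, then $F$ is affine in $s_1$ on all of $[j-1,j+1]$.*

*Proof.* For a unit vector $u\in\mathbb R^d$, let $H_u(s)$ be the maximum of $\langle u,\cdot\rangle$ on $P_s$, and let $P_s^u$ be the face where it is attained. The standard recursion for mixed volumes of polytopes [Sch, §5.1] reads
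$$F(s_1,\dots,s_d)=\frac1d\sum_u H_u(s_1)\,v(P_{s_2}^u,\dots,P_{s_d}^u).$$
Here $v$ is $(d-1)$-dimensional mixed volume. It is nonzero for only finitely many $u$, and it vanishes if one of its arguments is a point.

The graph of $H_u$ is the upper boundary of the polygon obtained from $P$ by the map
$$y\mapsto\Big(\sum_{i\le n}y_i,\ \sum_{i\le d}u_iy_i\Big).$$
The vertices of $P$ have integer heights, so $H_u$ is affine between consecutive integers. This proves the first claim.

Suppose $H_u$ bends at $j$. Then $(j,H_u(j))$ is a vertex of the polygon. Its preimage is a face of $P$ of constant height. That face is a union of faces of alcoves, and no alcove has two vertices of the same height. So the face is a point, and hence $P_j^u$ is a point. When $s_2=j$, every term that bends at $j$ therefore has coefficient zero. ∎

**Lemma 6.** *Let $m\le s_1\le\dots\le s_d<M$ be integers with $s_{i+1}-s_i\le1$ for all $i$. Then*
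$$n!\,d!\,F(s_1,\dots,s_d)=\sum_{e\le s_1}\kappa_e\prod_{i=1}^d(s_i-e).$$

*Proof.* Fix $j=s_1$, and let $\beta(z)=\sum_{e\le j}\kappa_e\prod_i(z_i-e)$. On the cube $[j,j+1]^d$, both $\beta$ and $n!\,d!\,F$ are symmetric and affine in each variable. They agree on the diagonal by (2), so they agree on the cube.

Now induct on $\sum s_i$. If $s_d\ge j+2$, another argument equals $s_d-1$. Lemma 5 then gives
$$F(\dots,s_d)=2F(\dots,s_d-1)-F(\dots,s_d-2).$$
The polynomial $\beta$ satisfies the same relation. After sorting, both tuples on the right have minimum $j$ and gaps at most one, so the induction hypothesis applies. ∎

*Proof of Theorem 2.* Alcoves that share a facet have levels differing by at most one. By convexity, any two alcoves of $P$ are joined by a chain of such adjacencies. So the support of $h$ is an interval.

This gives (1) when $h_k=0$. Assume $h_k>0$, so that $[k,k+n]\subset[m,M]$. Inequality (1) rearranges to
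$$nh_k^2\ \ge\ (n-2)h_{k-1}h_{k+1}+h_k(h_{k-1}+h_{k+1}).\tag{3}$$

If $n=2$, then (2) gives $h_j=2\operatorname{vol}(P_{j+1})$ for $j=k-1,k,k+1$. Lengths of parallel chords of a convex polygon form a concave function, so (3) holds.

Now let $d\ge2$. Put $R(z)=\prod_{i=2}^{d-1}(z+i)$, and for a polynomial $f$ define
$$\Psi[f]=\frac1{d!}\sum_{e\le k+1}\kappa_ef(k-e).$$
Since $h_j=\sum_{e\le j}\kappa_e\binom{j-e+d}d$, we have
$$h_{k-1}=\Psi[z(z+1)R],\qquad h_k=\Psi[(z+1)(z+d)R],\qquad h_{k+1}=\Psi[(z+d)(z+d+1)R].$$

Let $A=P_{k+1}$, $B=P_{k+d}$ and $\mathcal C=(P_{k+2},\dots,P_{k+d-1})$. Lemma 6 gives
$$\begin{aligned}
n!\,V(A,B,\mathcal C)&=h_k,\\
n!\,V(A,A,\mathcal C)&=\Psi[(z+1)^2R]=\tfrac1d\big(h_k+(d-1)h_{k-1}\big),\\
n!\,V(B,B,\mathcal C)&=\Psi[(z+d)^2R]=\tfrac1d\big(h_k+(d-1)h_{k+1}\big).
\end{aligned}$$
In the last line, the term $e=k+2$ of Lemma 6 vanishes.

The Alexandrov–Fenchel inequality [Sch, §7.3] states that $V(A,B,\mathcal C)^2\ge V(A,A,\mathcal C)V(B,B,\mathcal C)$. Thus
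$$d^2h_k^2\ge\big(h_k+(d-1)h_{k-1}\big)\big(h_k+(d-1)h_{k+1}\big).$$
Expanding and dividing by $d-1$ gives (3).

Finally, suppose $h_{k-1}h_{k+1}\ge h_k^2$. Then $h_{k-1}+h_{k+1}\ge2\sqrt{h_{k-1}h_{k+1}}\ge2h_k$, and (3) forces equality throughout. So the three numbers are equal. ∎

*Proof of Theorem 1.* Let $\Omega$ be the union of the cubes $\alpha+[0,1]^n$ over all $\mathbf x$-parking functions $\alpha$. It contains $n!\,h_k$ alcoves of level $k$. The group $\mathfrak S_n$ permutes these freely, and each orbit has exactly one member in the chamber $y_1\le\dots\le y_n$. The alcoves of $\Omega$ in that chamber make up
$$\{0\le y_1\le\dots\le y_n,\ \ y_i\le u_i\text{ for all }i\}.$$
This is the polytope of Pitman and Stanley [PS] in partial-sum coordinates. It is convex, so Theorem 2 applies. ∎

*Proof of Corollary 3.* Label the poset by $0,\dots,n$, with $0$ the chosen element. Consider the polytope defined by $|y_i-y_j|\le1$ for all $i,j$ and $y_i\le y_j$ for $i\prec j$. Its alcoves correspond to linear extensions, through the order of $y_0,\dots,y_n$. An extension with $0$ in position $k$ gives an alcove of level $1-k$. Inequality (1) is unchanged when the sequence is reversed. ∎

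## 3. Dyck paths: reduction to two estimates

A Dyck path has steps $s_j=\pm1$ and heights $S_j\ge0$, with $S_0=S_{2n}=0$. Its area $X$ is the sum of the starting heights of its up-steps. Equivalently,
$$2X+n=\sum_jS_j=\sum_{j=1}^{2n}w_js_j,\qquad w_j=n+\tfrac12-j.\tag{4}$$

**Proposition 7.** *For all large $n$ and all $1\le k\le\binom n2-n+1$, we have $a_n(k)^2>a_n(k-1)a_n(k+1)$.*

*Deduction of Theorem 4.* Every partition of $m\le n-1$ fits in the staircase. So $a_n(\binom n2-m)$ is the partition number $p(m)$ in this range. By [N, DP], $p(m)^2\ge p(m-1)p(m+1)$ for $m\ge26$. On the other hand,
$$p(25)^2=1958^2<1575\cdot2436=p(24)p(26).$$
With Proposition 7, this proves both statements about log-concavity. Unimodality follows because all the coefficients are positive and $p(26)\ge p(25)\ge\dots\ge p(0)$. ∎

Suppose Proposition 7 fails along a sequence of pairs $(n,k)$ with $n\to\infty$. We pass to subsequences freely. Positive constants $c,C$ may change from line to line, but do not depend on $n$ or on the frequency $\theta$. Estimates are asserted for large $n$.

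Let $\mathbb P_t$ be the law on Dyck paths proportional to $e^{tX}$. Choose $t=t_n$ so that
$$\mathbb P_t(X\le k)=\tfrac12 .$$

We use the following standard monotonicity, obtained by coupling the single-site heat-bath dynamics.

**(M)** *Give paths of fixed length and fixed endpoints the weight $\exp(\frac t2\sum S_j)$, with or without the floor $S_j\ge0$. The law increases stochastically when $t$ increases, when the endpoints are raised by even amounts, or when the floor is imposed.*

Suppose $t>0$. Without the floor, $\binom n2-X$ is the size of a partition in an $n\times n$ box. The product formula for the $q$-binomial coefficient bounds its mean by $\sum_{j\ge1}j/(e^{tj}-1)\le\pi^2/(6t^2)$. By (M), the same bound holds under $\mathbb P_t$. Markov's inequality gives $n-1\le\pi^2/(3t^2)$. Hence in all cases
$$t\le2/\sqrt n.\tag{5}$$

**Lemma 8.** *There are no numbers $\sigma=\sigma_n\to\infty$ and $b=b_n$ satisfying both of the following.*

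* **(F)** *$|\mathbb E_te^{i\theta X}|\le C\exp(-c|\sigma\theta|^{2/3})$ for $|\theta|\le\pi$.*
* **(W)** *Under $\mathbb P_t$, the variable $(X-b)/\sigma$ converges in law, and the limit has a density $g$ such that $\{g>0\}$ is an interval on which $(\log g)''<0$.*

Under (F), any limit law has a smooth density. In particular, any Gaussian limit is nondegenerate and satisfies (W).

*Proof.* The limit has a unique median $x$, and $g(x)>0$. By the choice of $t$, we have $(k-b)/\sigma\to x$. Put $p_j=\mathbb P_t(X=j)$. Fourier inversion, with (F) supplying dominated convergence, gives
$$\sigma p_k\to g(x),\qquad \pm\sigma^2(p_{k\pm1}-p_k)\to g'(x),\qquad \sigma^3(p_{k+1}-2p_k+p_{k-1})\to g''(x).$$
Now
$$p_k^2-p_{k-1}p_{k+1}=(p_{k+1}-p_k)(p_k-p_{k-1})-p_k(p_{k+1}-2p_k+p_{k-1}).$$
Multiplied by $\sigma^4$, this tends to $g'(x)^2-g(x)g''(x)>0$. Since $p_j$ is proportional to $a_n(j)e^{tj}$, the pair $(n,k)$ is eventually not a counterexample. ∎

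**Lemma 9.** *Suppose $|t|\sigma\to\infty$. Suppose also that $\log\big(Z_n(e^{t\zeta})/Z_n(e^t)\big)$ is analytic and $O(t^2\sigma^2)$ on a fixed disc around $\zeta=1$. Then $(X-\mathbb E_tX)/\sigma$ has a Gaussian subsequential limit.*

*Proof.* This function is the cumulant generating function of $tX$, evaluated at $\zeta-1$. By Cauchy's estimates, the $r$-th cumulant of $X/\sigma$ is $O((|t|\sigma)^{2-r})$. So the variance is bounded and all higher cumulants tend to zero. ∎

By (5), we may assume that $t$ tends to $-\infty$, to a negative number, or to $0$. We reach a contradiction in each case.

## 4. Tilts bounded away from zero

### 4.1. The case $t\to-\infty$

The series $G(z,q)=\sum_nZ_n(q)z^n$ satisfies $G(z,q)=1/(1-zG(qz,q))$. For small complex $q$ and $|z|\le3$, the denominator is analytic and close to $1-z$. It therefore has exactly one zero $1/\Lambda(q)$ in $|z|\le2$.

The residue theorem gives $Z_n(q)=\omega(q)\Lambda(q)^n+O(2^{-n})$, with $\omega$ and $\Lambda$ analytic and close to 1. So $\log Z_n$ is analytic and $O(n)$ on a fixed disc around $0$. Thus
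$$\log Z_n(q)=\sum_{m\ge1}b_mq^m,\qquad b_m\in\mathbb R,\quad b_1=n-1,\quad |b_m|\le nC^m .$$
In particular $Z_n(z/n)\to e^z$ locally uniformly. Hence $a_n(j)\sim n^j/j!$ for fixed $j$, which rules out bounded $k$.

So let $k\to\infty$, and put $q=e^t\to0$ and $\sigma^2=nq$. The $r$-th cumulant of $X$ is $\sum_mb_mm^rq^m\sim\sigma^2$. Since $\mathbb E_tX\ge k/2$, we get $\sigma\to\infty$ and a Gaussian limit.

Using $1-\cos m\theta\le m^2(1-\cos\theta)$, we also have
$$\log|\mathbb E_te^{i\theta X}|=-\sum_mb_mq^m(1-\cos m\theta)\le-c\sigma^2\theta^2 .$$
Thus (F) and (W) hold, contradicting Lemma 8.

### 4.2. The case $t\to t_*\in(-\infty,0)$

Take $\sigma=\sqrt n$. Record the heights $2h+1$ at odd times. This gives $Z_n(e^t)=\langle e_0,J^{n-1}e_0\rangle$ on $\ell^2(\mathbb N)$, where $J=B+D$ and the nonzero entries are
$$D_{hh}=e^{2th}(1+e^t),\qquad B_{h,h+1}=B_{h+1,h}=e^{t(2h+3/2)}.$$

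The operator $J$ is compact and analytic in $t$ for $\operatorname{Re}t<0$. For real $t$ it is symmetric, entrywise nonnegative and irreducible, with positive diagonal. By Perron–Frobenius theory, $\|J\|$ is a simple eigenvalue with a positive eigenvector, and it strictly dominates the rest of the spectrum in modulus.

Analytic perturbation theory [Kat, Ch. VII] now gives
$$Z_n(e^t)=\omega(t)\Lambda(t)^{n-1}(1+O(\rho^n))$$
in a complex neighbourhood of $t_*$. Here $\rho<1$, the functions $\omega,\Lambda$ are analytic and nonzero, and $\Lambda=\|J\|$ for real $t$. So Lemma 9 applies.

For (F), condition on the heights at odd times. Let $N$ be the number of pairs $(s_{2j},s_{2j+1})$ with opposite signs. Each such pair can be reversed without violating the floor, and this changes $X$ by one. The orientations are conditionally independent, so for any real $t$,
$$|\mathbb E_te^{i\theta X}|\le\mathbb E_ty^N,\qquad y=\frac{|1+e^{t+i\theta}|}{1+e^t}.\tag{6}$$
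For bounded $t$ we have $y\le1-c\theta^2$.

Testing $J$ on a nonnegative top eigenvector of $B$ shows that $\|B\|<\|J\|$. Hence
$$\|B+yD\|\le y\|J\|+(1-y)\|B\|\le(1-c\theta^2)\|J\| .$$
It follows that
$$\mathbb E_ty^N=\frac{\langle e_0,(B+yD)^{n-1}e_0\rangle}{Z_n(e^t)}\le Ce^{-cn\theta^2}.$$
This proves (F), contradicting Lemma 8.

## 5. The Fourier bound when $t\to0$

From now on $t\to0$. Define
$$\ell=\begin{cases}n,&t\le1/n,\\ 1/t,&t>1/n,\end{cases}\qquad\qquad
\sigma=\begin{cases}n^{1/2}|t|^{-2/3},&t<-n^{-3/2},\\ \ell^{3/2},&t\ge-n^{-3/2}.\end{cases}$$
Then $\ell\ge\sqrt n/2$ by (5). Also $\sigma\to\infty$ and $\sigma\le\ell^{3/2}$.

**Proposition 10.** *Condition (F) holds with this $\sigma$.*

We will exchange steps at a distance adapted to $\theta$, in stretches of the path that lie well above the floor.

*Proof.* **Step 1: comparison with independent steps.** Under a measure $\mathbb Q$, let $s_1,\dots,s_{2n}$ be independent, with odds $\exp(\max(t,0)\,w_j)$ in favour of $s_j=1$. Let $W=\{j:|w_j|\le\ell\}$, an interval of at least $2\ell-1$ steps. For $j\in W$ we have $\mathbb Q(s_j=1)\in[\frac14,\frac34]$. So any two steps in $W$ have opposite signs with probability at least $\frac38$.

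We claim that, uniformly over events $A$,
$$\mathbb P_t(A)\le e^{o(\ell)}\,\mathbb Q(A).\tag{7}$$

If $t\ge0$, then $\mathbb P_t=\mathbb Q(\cdot\mid\text{Dyck})$ by (4). The reversed second half $(-s_{2n},\dots,-s_{n+1})$ is an independent copy of the first half. Therefore
$$\mathbb Q(S_{2n}=0)=\sum_y\mathbb Q(S_n=y)^2\ge\frac1{n+1}.$$
By (M) and comparison with $t=0$, we also have $\mathbb Q(\text{Dyck}\mid S_{2n}=0)\ge1/(n+1)$. This gives (7).

If $t<0$, then $\mathbb P_t(A)\le4^n\mathbb Q(A)/Z_n(e^t)$. Concatenating short paths gives $Z_n(e^t)\ge(Z_m(1)e^{tm^2})^{\lfloor n/m\rfloor}$ for each fixed $m$. Since $t\to0$ and $Z_m(1)^{1/m}\to4$, we get $Z_n(e^t)\ge4^ne^{-o(n)}$. Again (7) follows.

**Step 2: high frequencies.** Let $N$ be as in (6). Chernoff's bound and (7) give $\mathbb P_t(N<\ell/8)\le e^{-c\ell}$. For any fixed $\theta_0>0$, inequality (6) then gives $|\mathbb E_te^{i\theta X}|\le Ce^{-c\ell}$ on $\theta_0\le|\theta|\le\pi$. This implies (F) in that range.

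**Step 3: blocks.** Let $0<\theta\le\theta_0$. By enlarging $C$ in (F), we may assume $\sigma\theta\ge1000$. Let $L$ be the largest even integer not exceeding $\max(\theta,-t)^{-2/3}$. Then
$$L\le\ell/100,\qquad\theta\le L^{-3/2},\qquad t\ge-L^{-3/2},\qquad|t|L\le1 .$$
Taking $\theta_0$ small makes $L$ exceed any prescribed constant.

Place $K=\lfloor\ell/(3L)\rfloor$ consecutive *blocks* of $3L$ steps in $W$, starting at an even time. The middle $L$ steps of a block form its *core*. Pair each step in the first half of a core with the step $L/2$ places later. The *type* of a pair is up-up, down-down or mixed.

Let $\mathcal G$ record all steps outside the cores and all the types. It determines the heights at the ends of each core. Given $\mathcal G$, the cores are independent. In each core, the mixed pairs are oriented independently, with odds $e^{tL/2}$ for the up-step to come first, and are then conditioned on the core staying nonnegative.

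If $Y_a$ counts the up-first mixed pairs in core $a$, then (4) gives
$$X=(\text{a function of }\mathcal G)+\frac L2\sum_{a=1}^KY_a.\tag{8}$$
Call a core *safe* if the conditioning event just described has probability at least $0.9$. Call it *rich* if it has at least $L/16$ mixed pairs.

**Step 4: many cores are safe and rich.** Consider a bridge of length $L$ from $0$ to $0$, with tilt $-L^{-3/2}$ and no floor. There is a constant $H\ge1$ such that this bridge goes below $-H\sqrt L$ with probability at most $0.01$.

Indeed, for the untilted bridge, $\max|S_j|/\sqrt L$ has uniformly sub-Gaussian tails by reflection. The tilt factor $\exp(-\frac12L^{-3/2}\sum S_j)$ therefore has bounded second moment. Its mean is at least 1 by symmetry, so Cauchy–Schwarz gives the claim.

Now condition on the two endpoint heights of a core, and suppose both are at least $H\sqrt L$. By (M), the floorless path with these endpoints goes negative with probability at most $0.01$. By Markov's inequality, its types are unsafe with probability at most $0.1$. Hence the actual core is safe with probability at least $0.89$.

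Next condition only on the heights at the ends of the blocks. The blocks become independent. By (M), each dominates a Dyck path of length $3L$ with tilt $-L^{-3/2}$. A uniform Dyck path converges after scaling to Brownian excursion [Kai]. So, for large $L$, it satisfies
$$S_L,\,S_{2L}\ge H\sqrt L,\qquad\max_jS_j\le2H\sqrt L$$
with probability bounded below. The weight $\exp(-L^{-3/2}X)$ is at most 1, and is bounded below on this event. So the tilted probability is also bounded below.

Thus the cores are safe independently, each with conditional probability at least an absolute constant $\eta>0$. At least $\eta K/2$ of them are safe, except with probability $e^{-cK}$.

Under $\mathbb Q$, the cores fail to be rich independently, each with probability at most $e^{-cL}$. More than $\eta K/4$ fail with probability at most $2^Ke^{-c\eta LK/4}$. For large $L$ this is at most $e^{-c'\ell}$, with $c'>0$ absolute. By (7), at least $\eta K/4$ cores are both safe and rich, except with $\mathbb P_t$-probability $Ce^{-cK}$.

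**Step 5: conclusion.** For a safe and rich core, put $\psi(\alpha)=\mathbb E_t(e^{i\alpha Y_a}\mid\mathcal G)$. Here $Y_a$ is a binomial variable conditioned on an event of probability at least $0.9$. The binomial has at least $L/16$ trials and success probability in $[\frac14,\frac34]$.

So for a large constant $A$, all large $L$, and $A\le\alpha\sqrt L\le2A$,
$$|\psi(\alpha)|\le\frac{e^{-cA^2}+0.1}{0.9}\le\frac12 .$$
Every characteristic function satisfies $1-|\psi(m\alpha)|^2\le m^2(1-|\psi(\alpha)|^2)$ for positive integers $m$. Apply this with $\alpha=\theta L/2\le L^{-1/2}$ and $m=\lceil A/(\alpha\sqrt L)\rceil$. We obtain
$$|\psi(\theta L/2)|\le e^{-c\theta^2L^3}.$$

Since $\theta^2L^3\le1$, equation (8) and Step 4 give
$$|\mathbb E_te^{i\theta X}|\le e^{-cK\theta^2L^3}+Ce^{-cK}\le Ce^{-c\ell\theta^2L^2}.$$
If $\theta\ge-t$, then $\ell\theta^2L^2\asymp\ell\theta^{2/3}\ge(\sigma\theta)^{2/3}$. Otherwise $t<-n^{-3/2}$, and $\ell\theta^2L^2\asymp(\sigma\theta)^2$. Both cases give (F). ∎

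## 6. Limit laws when $t\to0$

It remains to prove (W) along a subsequence. We may assume that $tn^{3/2}$ converges in $[-\infty,\infty]$.

### 6.1. The case $tn^{3/2}\to\gamma\in\mathbb R$

Under $\mathbb P_0$, the variable $X/n^{3/2}$ converges to $\sqrt2\,\mathcal A$, where $\mathcal A$ is the area of Brownian excursion [Kai]. By Proposition 10 with $t=0$, the law of $\mathcal A$ has a smooth density $f$.

We have $X\le n\max S_j$, and $\max S_j/\sqrt n$ has uniformly sub-Gaussian tails under $\mathbb P_0$ [ADJ]. So under $\mathbb P_t$, the variable $X/(\sqrt2\,n^{3/2})$ converges to the law with density proportional to $e^{\sqrt2\gamma a}f(a)$. The ratio $\sigma/n^{3/2}$ has a positive limit. It therefore suffices to show that $e^{6a^2}f(a)$ is log-concave, since then $(\log f)''\le-12$ on the interval $\{f>0\}$.

A Brownian bridge can be written as $6As(1-s)+\beta(s)$. Here its area $A$ is $N(0,\frac1{12})$, and $\beta$ is an independent Gaussian process. Given that the bridge stays above $-\varepsilon$, the density of $A$ is proportional to $e^{-6a^2}G_\varepsilon(a)$, where
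$$G_\varepsilon(a)=\mathbb P\big(6as(1-s)+\beta(s)>-\varepsilon\text{ for all }s\big).$$
The condition is jointly convex in $(a,\beta)$, and Gaussian measures are log-concave. So $G_\varepsilon$ is log-concave. By Prékopa's theorem, so is $a\mapsto\int_a^{a+\delta}G_\varepsilon$.

As $\varepsilon\to0$, the conditioned bridge converges to the excursion [DIM]. Hence $a\mapsto\int_a^{a+\delta}e^{6x^2}f(x)\,dx$ is log-concave. Divide by $\delta$ and let $\delta\to0$. This proves (W).

### 6.2. The case $tn^{3/2}\to-\infty$

Put $\tau=-t$, and let $L$ be the largest even integer not exceeding $\tau^{-2/3}$. Write $2n=(K+1)L+r$ with $L\le r<2L$. Then
$$K\asymp n\tau^{2/3}=t^2\sigma^2\to\infty .$$

Let $|\zeta-1|\le\frac12$. For even $m,x,y\ge0$ and a simple random walk started at $x$, define
$$T_m(x,y)=\mathbb E_x\Big[\exp\Big(-\frac{\tau\zeta}2\sum_{j=1}^mS_j\Big);\ \min_{j\le m}S_j\ge0,\ S_m=y\Big].$$
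By (4),
$$Z_n(e^{t\zeta})=4^ne^{\tau\zeta n/2}\,(T_rT_L^KT_L)(0,0).\tag{9}$$

Uniformly in $\zeta$, we have
$$\sqrt L\,|T_L(x,y)|\le Ce^{-c(x+y)/\sqrt L},\qquad L|T_r(0,x)|+L|T_L(x,0)|\le Ce^{-cx/\sqrt L}.\tag{10}$$
For the first bound, consider the first $L/2$ steps. Either the walk stays above $x/2$, which costs a factor $e^{-cx/\sqrt L}$, or it moves by $x/2$, which has probability at most $Ce^{-cx^2/L}$. The remaining steps end at $y$ with probability $O(L^{-1/2})$. Reverse time to get the same bound with $y$, and take the geometric mean.

The second bound follows from the ballot formula
$$\mathbb P\big(\min_{j\le m}S_j\ge0,\ S_m=x\big)=\frac{2(x+1)}{m+1}\,\mathbb P(S_{m+1}=x+1)$$
for the walk started at $0$.

Identify each even $x$ with the interval $[x,x+2)/\sqrt L$. Then $T_L$ becomes an operator $\mathsf T_n(\zeta)$ on $L^2(0,\infty)$ with kernel $\frac12\sqrt L\,T_L$. By the local central limit theorem and the invariance principle for bridges [L], this kernel converges pointwise to
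$$\frac{e^{-(x-y)^2/2}}{\sqrt{2\pi}}\ \mathbb E\Big[e^{-\frac\zeta2\int_0^1B};\ \min B>0\Big],$$
where $B$ is a Brownian bridge from $x$ to $y$. By (10) and Vitali's theorem, the operators converge in Hilbert–Schmidt norm, locally uniformly in $\zeta$.

At $\zeta=1$, the limit operator is compact and self-adjoint, with strictly positive kernel. By Jentzsch's theorem, its top eigenvalue is simple and strictly dominant. Its normalized eigenfunction $\varphi$ is positive and continuous. Perturbation theory gives, on a fixed disc around 1,
$$\mathsf T_n(\zeta)^K=\Lambda_n(\zeta)^K\big(\Pi_n(\zeta)+O(\rho^K)\big),\qquad\rho<1 .$$
The eigenvalues $\Lambda_n$ and rank-one projections $\Pi_n$ are analytic and converge uniformly. The $\Lambda_n$ stay away from zero.

Put $f_n=L\,T_r(0,\cdot)$ and $g_n=L\,T_L(\cdot,0)$. By (10), these are bounded in $L^2$. So $\omega_n(\zeta)=\int f_n\,\Pi_ng_n$ is analytic and uniformly bounded.

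By the invariance principle for the meander [B], a walk from $0$ of length $r$ or $L$ stays in $[0,3\sqrt L]$ and ends in $[\sqrt L,2\sqrt L]$ with probability at least $c/\sqrt L$. At $\zeta=1$, its weight is bounded below on this event. Thus $\int_1^3f_n\ge c$ and $\int_1^3g_n\ge c$, and
$$\omega_n(1)=\langle f_n,\varphi\rangle\langle\varphi,g_n\rangle+o(1)\ge c .$$
By Cauchy's estimates, $\operatorname{Re}\omega_n\ge c/2$ on a smaller fixed disc.

Up to a factor independent of $\zeta$, the right side of (9) equals
$$e^{\tau\zeta n/2}\,\Lambda_n(\zeta)^K\big(\omega_n(\zeta)+O(\rho^K)\big).$$
Since $\tau n=O(K)$, Lemma 9 applies and gives (W).

### 6.3. The case $tn^{3/2}\to+\infty$

Here the floor matters only near the two ends. Put $\mu=tn$, so that $\mu\sqrt n\to\infty$. We may assume that $\mu\to\infty$ or that $\mu$ is bounded.

If $\mu\to\infty$, put $r=0$. If $\mu$ is bounded, put $r=\lfloor n^{1/4}\mu^{-3/2}\rfloor$, so that
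$$\ell\asymp n,\qquad\mu^2r\to\infty,\qquad\mu r=o(\sqrt n),\qquad r=o(n).$$
Let $E_m=\{S_j\ge0\text{ for all }j\le m\}$, and let $\mathbb Q$ be as in Section 5.

**Claim.** *We have $\mathbb Q(E_n\mid E_r)\to1$. Also, $\max_{j\le r}S_j=o(\sqrt\ell)$ in probability under $\mathbb Q(\cdot\mid E_r)$.*

*Proof.* Step $j$ has mean $\tanh(tw_j/2)$ and variance $v_j=\operatorname{sech}^2(tw_j/2)$. So $\mathbb E_{\mathbb Q}S_j\ge cj\min(\mu,1)$ for $j\le n$. The Hájek–Rényi maximal inequality gives
$$\mathbb Q\big(S_j<0\text{ for some }r<j\le n\big)\le\frac C{\min(\mu,1)^2}\sum_{j\le n}\frac{v_j}{\max(j,r)^2}.$$
If $\mu$ is bounded, the right side is $O(1/(\mu^2r))\to0$. If $\mu\to\infty$, it tends to zero because $v_j\to0$ for each fixed $j$. By Harris's inequality, conditioning on the increasing event $E_r$ can only lower this probability. This proves the first statement.

For the second, we may assume $\mu$ is bounded. Compare the first $r$ steps with walks of constant odds $e^{\mu/2}$ and $e^\mu$. The gambler's ruin formula gives $\mathbb Q(E_r)\ge c\mu$. It also shows that the walk reaches $\lceil1/\mu\rceil=o(\sqrt n)$ before $-1$ with probability at most $C\mu$. From there, for any fixed $\delta>0$, it climbs to $\delta\sqrt n$ within $r$ steps with probability $o(1)$. Dividing by $\mathbb Q(E_r)$ finishes the proof. ∎

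Let $\mathbb Q'$ be $\mathbb Q$ conditioned on $E_r$ and on the same event for the reversed second half. The steps in $I=(r,2n-r]$ keep their law and are independent of the others. Put
$$U=\tfrac12\sum_{j\in I}w_j(s_j-\mathbb Es_j),\qquad V=\sum_{j\in I}s_j .$$
By symmetry, $\mathbb EV=0$ and $\operatorname{Cov}(U,V)=0$.

We have $v_j\ge\frac34$ on $W$ and $v_j\le4e^{-t|w_j|}$ everywhere. So along a subsequence,
$$\operatorname{Var}V/\ell\to\alpha>0,\qquad\operatorname{Var}U/\ell^3\to\beta>0,\qquad\sum_j|w_j|^3v_j=O(\ell^4).$$
By Lyapunov's theorem, $(U/\sigma,V/\sqrt\ell)$ converges to a pair of independent Gaussians.

Fix $\xi\in\mathbb R$. The steps in $I\cap W$ alone give
$$|\mathbb Ee^{i\xi U/\sigma+i\phi V}|\le C_\xi e^{-c\ell\phi^2}\qquad(|\phi|\le\pi/2),$$
because $\xi w_j/\sigma=O(\ell^{-1/2})$ for those steps. The variable $V$ is even. Fourier inversion in $\phi$ therefore yields
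$$\sqrt\ell\ \mathbb E\big[e^{i\xi U/\sigma};\,V=z\big]\to\sqrt{\frac2{\pi\alpha}}\ e^{-\beta\xi^2/2}\tag{11}$$
for every sequence of even $z=o(\sqrt\ell)$. The left side is also bounded uniformly over all $z$.

By the Claim, the steps outside $I$ contribute $o(\sqrt\ell)$ to $S_{2n}$ in $\mathbb Q'$-probability. By summation by parts, they contribute $o(\sigma)$ to $\sum w_js_j$. Average (11) over these steps and use (4). For a suitable $b$,
$$\sqrt\ell\ \mathbb E_{\mathbb Q'}\big[e^{i\xi(X-b)/\sigma};\,S_{2n}=0\big]\to\sqrt{\frac2{\pi\alpha}}\ e^{-\beta\xi^2/2}.\tag{12}$$

Under $\mathbb Q'$ the two halves are independent. Each contains at least $c\ell$ unconditioned steps from $W$, so $\max_y\mathbb Q'(S_n=y)=O(\ell^{-1/2})$. Hence
$$\mathbb Q'(S_{2n}=0,\ \text{not Dyck})\le2\,\mathbb Q(E_n^c\mid E_r)\max_y\mathbb Q'(S_n=y)=o(\ell^{-1/2}).$$
We may therefore replace $\{S_{2n}=0\}$ in (12) by the event that the path is a Dyck path. Since $\mathbb P_t=\mathbb Q'(\cdot\mid\text{Dyck})$, dividing by the case $\xi=0$ shows that $(X-b)/\sigma$ converges to $N(0,\beta)$. This proves (W).

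Every case now contradicts Lemma 8. This proves Proposition 7, and with it Theorem 4. ∎
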